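\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{Blow-Up of 2D Focusing Mixture Bose Gases for All Scaling Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a trapped planar mixture of $N$ bosons with attractive interactions of range $N^{-\beta}$, whose total strength lies at distance $N^{-\gamma}$ below the Gagliardo--Nirenberg threshold. The blow-up profile of the ground state was known for $\beta<1/2$ and a range of $\gamma$ contained in $(0,1/3)$. We determine the energy and the profile for all $\beta,\gamma>0$. For traps vanishing like $|x|^p$, nonlinear Schr\"odinger theory gives the correct answer if and only if $\gamma<\min\{1,2\beta(p+2)/(p+4)\}$. Beyond this range the length scale is set either by the range of the interaction, or by pair correlations, which bind the gas into a droplet with energy per particle of order $-N^{2\beta-2}\log^2N$. The droplet is fully condensed if $\beta<(p+6)/(2p+4)$, and its condensate fraction tends to zero otherwise.
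\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An attractive Bose--Einstein condensate collapses when its interaction exceeds a critical strength. In two dimensions, nonlinear Schr\"odinger (NLS) theory describes the approach to this threshold by a universal profile on a shrinking length scale. That theory is itself a large-$N$ approximation, and it may fail if the threshold is approached too quickly. In this paper we find where it fails for a binary mixture, and what replaces it.

The system has $N_1$ and $N_2$ bosons of two species. We put $N=N_1+N_2$ and keep the ratios $c_i=N_i/N\in(0,1)$ fixed. The Hamiltonian
\begin{align}
H_N={}&\sum_{r=1}^{N_1}\big(-\Delta_{x_r}+V_1(x_r)\big)-\frac{a_1}{N_1-1}\sum_{r<s}w^{(1)}_L(x_r-x_s)\nonumber\\
&+\sum_{r=1}^{N_2}\big(-\Delta_{y_r}+V_2(y_r)\big)-\frac{a_2}{N_2-1}\sum_{r<s}w^{(2)}_L(y_r-y_s)
-\frac{a_{12}}{N}\sum_{r,s}w^{(12)}_L(x_r-y_s)\label{H}
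\end{align}
acts on $L^2_{\rm sym}(\R^{2N_1})\otimes L^2_{\rm sym}(\R^{2N_2})$. Here $V_i(x)=|x-z_i|^{p_i}$ with $p_i>0$, and $w_L=L^2w(L\,\cdot)$ with $L=N^\beta$. For $\sigma\in\{1,2,12\}$ we assume that
\begin{equation}\label{w}
0\le w^{(\sigma)}\in L^\infty(\R^2)\text{ is even},\qquad \int w^{(\sigma)}=1,\qquad m^{(\sigma)}:=\int|x|^2w^{(\sigma)}<\infty .
\end{equation}
Let $E_N^{\rm Q}$ be the lowest eigenvalue of $H_N/N$. By the Perron--Frobenius theorem it has a unique positive normalized eigenfunction $\Psi_N$, which is also the ground state when no symmetry is imposed.

Restricting to product states and replacing $w_L^{(\sigma)}$ by a Dirac mass leads to
$$
\cE^{\rm NLS}(u_1,u_2)=\sum_{i=1}^2c_i\int\Big(|\nabla u_i|^2+V_i|u_i|^2-\frac{a_i}2|u_i|^4\Big)-c_1c_2a_{12}\int|u_1|^2|u_2|^2 .
$$
Its stability is governed by the sharp Gagliardo--Nirenberg inequality \cite{W83}
\begin{equation}\label{GN}
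\|\nabla u\|_2^2\|u\|_2^2\ge\frac{a_*}2\|u\|_4^4,\qquad a_*=\|Q\|_2^2,
\end{equation}
where $Q$ is the unique positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ \cite{Kw}. This function is strictly decreasing and decays exponentially, and $Q_0=a_*^{-1/2}Q$ satisfies $\|Q_0\|_2=\|\nabla Q_0\|_2=1$ and $\|Q_0\|_4^4=2/a_*$.

The concentration of NLS minimizers on $Q_0$ was proved by Guo and Seiringer \cite{GS} for one species and by Guo, Zeng and Zhou \cite{GZZ1,GZZ2} for two. Many-body versions are due to Lewin, Nam and Rougerie \cite{LNR} and, for \eqref{H}, to Nguyen \cite{Ng}. If the distance to the threshold is $N^{-\gamma}$ and $p=\min\{p_1,p_2\}$, the main theorem of \cite{Ng} requires
\begin{equation}\label{old}
\beta<\frac12,\qquad \gamma<\min\Big\{\frac{p+2}{p+3}\beta,\ \frac{p+2}{p}(1-2\beta)\Big\},
\end{equation}
which forces $\gamma<1/3$. The same condition, with $p=2$, is assumed in the later work \cite{DNR}. For a fixed subcritical coupling and one species, NLS theory has been derived for $\beta<1$ by Nam and Rougerie \cite{NR}, and for all $\beta$, and even stretched exponential scalings, by Junge and Visconti \cite{JV}. Those theorems do not concern the collapse limit.

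Hammer and Son \cite{HS} predicted that the logarithmic renormalization of the coupling in two dimensions binds attractive bosons into droplets with profile $Q$; see also \cite{Pe}. For point interactions, Frank and Seiringer \cite{FS} recently proved the predicted exponential growth rate of the binding energy. The same mechanism appears below. To treat it we need an energy estimate whose error, relative to the kinetic energy, is $o(N^{-1}\log N)$.

\section{Main Results}

We write $\Gamma^{(k,l)}_\Psi$ for the reduced density matrix, of trace one, of $k$ particles of the first species and $l$ of the second. We write $\cQ_{\lambda,z}$ for the projection onto the $(k+l)$-fold tensor power of $\lambda Q_0(\lambda\cdot-z)$.

\subsection{The Case of Attractive Inter-Species Interactions}

Let $z_1=z_2=0$. The couplings $a_1,a_2,a_{12}$ depend on $N$, converge to positive limits, and satisfy
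\begin{equation}\label{crit}
\begin{gathered}
a_1+c_2a_{12}\le a_*,\qquad a_2+c_1a_{12}\le a_*,\\
\delta_N:=a_*-c_1a_1-c_2a_2-2c_1c_2a_{12}=d_0N^{-\gamma},
\end{gathered}
\end{equation}
with $d_0>0$ and $0<\gamma\le\infty$. The value $\gamma=\infty$ means $\delta_N=0$. This contains the settings of both \cite[Theorem 1]{Ng} and \cite[Theorem 2]{Ng}. Put
\begin{gather*}
\gamma_c=\frac{2(p+2)}{p+4}\beta,\qquad A=\sum_{i:\,p_i=p}c_i\int|x|^pQ_0^2,\qquad
\kappa=\lim_{N\to\infty}\frac{a_1^2+a_2^2+2c_1c_2a_{12}^2}{4\pi a_*},\\
B=\frac18\|\nabla (Q_0^2)\|_2^2\lim_{N\to\infty}\big(c_1a_1m^{(1)}+c_2a_2m^{(2)}+2c_1c_2a_{12}m^{(12)}\big),
\end{gather*}
and
\begin{equation}\label{F}
F_N(\lambda)=\frac{\delta_N}{a_*}\lambda^2+\frac A{\lambda^{p}}+\frac{B\lambda^4}{L^2},\qquad\lambda>0.
\end{equation}

\begin{theorem}\label{thm:MF}
Assume \eqref{w}, \eqref{crit} and $\min\{\gamma,\gamma_c\}<1$. Let $\ell_N$ be the minimizer of $F_N$, let $e_N=F_N(\ell_N)$, and let $\Phi_N=\ell_N^{-N}\Psi_N(\cdot/\ell_N)$. Then $E_N^{\rm Q}=(1+o(1))e_N$ and
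\begin{equation}\label{BEC}
\lim_{N\to\infty}\tr\big|\Gamma^{(k,l)}_{\Phi_N}-\cQ_{1,0}\big|=0\qquad\text{for all }k,l .
\end{equation}
\end{theorem}

The next theorem covers all the remaining exponents.

\begin{theorem}\label{thm:D}
Assume \eqref{w}, \eqref{crit} and $\min\{\gamma,\gamma_c\}\ge1$. Let
\begin{equation}\label{drop}
\ell_N=L\Big(\frac{\kappa\log N}{4BN}\Big)^{1/2},\qquad e_N=-\frac{\kappa^2}{16B}\,\frac{L^2\log^2N}{N^2},
\end{equation}
and $\Phi_N=\ell_N^{-N}\Psi_N(\cdot/\ell_N)$. Then $E_N^{\rm Q}=(1+o(1))e_N$, and for all $k,l$ there are probability measures $\mu_N$ on $\R^2$ such that
\begin{equation}\label{mix}
\lim_{N\to\infty}\tr\Big|\Gamma^{(k,l)}_{\Phi_N}-\int\cQ_{1,z}\,{\rm d}\mu_N(z)\Big|=0 .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If $\beta<\frac{p+6}{2p+4}$, then \eqref{BEC} holds.
\item[(ii)] If $\beta\ge\frac{p+6}{2p+4}$, then the largest eigenvalues of $\Gamma^{(1,0)}_{\Psi_N}$ and $\Gamma^{(0,1)}_{\Psi_N}$ tend to zero.
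\end{itemize}
\end{theorem}

The scale and the energy obtained in \cite{Ng} are those of NLS theory, namely
$$
\ell_N^{\rm NLS}=\Big(\frac{pAa_*}{2\delta_N}\Big)^{\frac1{p+2}},\qquad e_N^{\rm NLS}=\frac{p+2}p\,\frac{\delta_N}{a_*}(\ell_N^{\rm NLS})^2 .
$$
We can therefore replace \eqref{old} by a necessary and sufficient condition.

\begin{corollary}\label{cor}
Assume \eqref{w} and \eqref{crit} with $0<\beta,\gamma<\infty$. The following are equivalent:
\begin{itemize}
\item[(a)] $\gamma<\min\{1,\gamma_c\}$;
\item[(b)] $E_N^{\rm Q}=(1+o(1))e_N^{\rm NLS}$;
\item[(c)] \eqref{BEC} holds when $\Psi_N$ is rescaled by $\ell_N^{\rm NLS}$.
\end{itemize}
\end{corollary}

\begin{remark}
\begin{itemize}
\item Stability of the second kind, $H_N\ge-CN$, fails exactly when $\beta\ge1$ and $\gamma\ge1$. At the critical coupling it thus holds if and only if $\beta<1$.
\item In \cite{Ng} the potentials are bounded but need only have a first moment. For that class our proof gives (b) and (c) for every $\beta>0$, provided that $\gamma<1$ and $\gamma\le\frac{p+2}{p+3}\beta$. See the end of Subsection \ref{sub:proofs}.
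\item In case (ii) the droplet is smaller than the fluctuations of its center of mass. This way of losing condensation is familiar in physics \cite{WGS,PP}.
\end{itemize}
\end{remark}

\subsection{The Case of Repulsive Inter-Species Interactions}

Now let $a_{12}<0$ be fixed, $z_1\ne z_2$, and $a_i=a_*-N^{-\gamma_i}$ with $0<\gamma_i\le\infty$. Define $\gamma_{c,i}$, $\ell_{i,N}$ and $e_{i,N}$ as in Theorems \ref{thm:MF} and \ref{thm:D}, replacing $p,\gamma,\delta_N,A,B,\kappa$ by
$$
p_i,\quad\gamma_i,\quad N^{-\gamma_i},\quad\int|x|^{p_i}Q_0^2,\quad\frac{a_*m^{(i)}}8\|\nabla(Q_0^2)\|_2^2,\quad\frac{a_*}{4\pi c_i}.
$$

\begin{theorem}\label{thm:rep}
Assume \eqref{w}. For all $\beta,\gamma_1,\gamma_2>0$ we have $E_N^{\rm Q}=\sum_ic_i(1+o(1))e_{i,N}$. If $\min\{\gamma_i,\gamma_{c,i}\}<1$ for $i=1,2$, then \eqref{BEC} holds, where $\Phi_N$ is the normalized ground state in the variables $\ell_{1,N}(x_r-z_1)$ and $\ell_{2,N}(y_s-z_2)$.
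\end{theorem}

\begin{remark}
Unlike in \cite[Theorem 3]{Ng}, no relation between $\gamma_1$ and $\gamma_2$ is needed. We do not treat the repulsive case with $z_1=z_2$.
\end{remark}

\subsection{Methodology of the Proofs}

We show that a cloud of size $1/\lambda$ has the effective energy
$$
F_N(\lambda)-\frac{\kappa\lambda^2}N\log\frac L\lambda .
$$
For the lower bound we measure the momenta of $o(N)$ particles, and then the positions of $o(N)$ others. The first measurement selects the scale and limits the number of fast particles. The second removes the correlations at low frequency. Treating some particles classically goes back to L\'evy-Leblond \cite{LL}, and conditioning on measurements to Brand\~ao and Harrow \cite{BH}. The principle that sparsely occupied momenta carry little interaction energy comes from \cite{JV}. The remaining high-frequency correlations are expanded with projections as in Pickl's method \cite{Pi}, and completing a square gives the constant $\kappa$.

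The convergence of states follows from a Feynman--Hellmann argument, as in \cite{LNR,Ng}. In Theorem \ref{thm:D} the trap does not contribute to the leading energy, so (i) and (ii) need a separate decay estimate of Agmon type \cite{Ag}.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:energy} contains the energy estimates. They are applied to the ground states in Section \ref{sec:collapse}.

\section{From the Quantum Energy to the Effective Energy}\label{sec:energy}

We use a slightly more general setting, with one or two species $i,j$. All positions are now called $x_r$, and an object attached to a species may be indexed by any particle of that species. Thus
$$
H_N=\sum_r\big(-\Delta_r+V_r(x_r)\big)-\sum_{r<s}J_{rs}w_L^{rs}(x_r-x_s),\qquad V_i=b|x|^{p_i},
$$
where $w^{ij}=w^{ji}$ satisfies \eqref{w}, $J_{ij}=J_{ji}$, and $b>0$ is fixed ($b=1$ unless stated otherwise). Put $g_{ij}=c_i(N_j-\delta_{ij})J_{ij}$. For \eqref{H} this gives $g_{ii}=c_ia_i$ and $g_{12}=c_1c_2a_{12}$. We assume that $c_i$, $g_{ij}$ and $L/N^\beta$ have positive limits, and that
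$$
\tilde a_i:=\frac1{c_i}\sum_jg_{ij}\le a_*,\qquad\delta_N:=\sum_ic_i(a_*-\tilde a_i)\to0 .
$$
With the limiting values of $c_i$ and $g_{ij}$, the constants are $A=A(0)$ and
$$
A(z)=b\sum_{p_i=p}c_i\int|x+z|^pQ_0^2,\quad B=\frac{\|\nabla(Q_0^2)\|_2^2}8\sum_{i,j}g_{ij}\int|x|^2w^{ij},\quad\kappa=\frac1{4\pi a_*}\sum_{i,j}\frac{g_{ij}^2}{c_ic_j}.
$$
Since $Q_0$ is strictly decreasing, $A(z)$ increases strictly to infinity with $|z|$.

A \emph{state} is a normalized wave function that is symmetric within each species. Its one-body density matrices and densities are $\Gamma_i$ and $\rho_i$. By $\langle v\rangle_{ij}$ we mean the expectation of $v(x_r-x_s)$ for distinct particles of species $i$ and $j$. The energy per particle is
$$
\cE=T+\cP-\frac12\sum_{i,j}g_{ij}\langle w_L^{ij}\rangle_{ij},\qquad T=\sum_ic_i\tr(-\Delta\Gamma_i),\qquad\cP=\sum_ic_i\int V_i\rho_i .
$$
We use these formulas, with the same coefficients, for states with fewer particles too. The Fourier transform is $\hat v(\xi)=\int e^{-{\rm i}\xi\cdot x}v$, and $O(N^{-\infty})$ means $O(N^{-n})$ for every $n$.

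\begin{theorem}\label{thm:lower}
Fix $k,l$. Let $X_N\ge0$ be bounded operators on the $(k,l)$-particle space, let $0\le\eta_N\to0$, and set $\cF=\cE-\eta_NT+\tr(X_N\Gamma^{(k,l)})$. Let $\Theta_N$ be $N$-particle states with $\cF[\Theta_N]\le o(1)$. Then, along a subsequence, there are $\lambda=\lambda_N$ and $z=z_N$ such that $1\ll\lambda\ll L$ and
\begin{align}
\cF[\Theta_N]\ge{}&(1-o(1))\Big(F_N(\lambda)+\frac{A(z)-A}{\lambda^p}\Big)-\frac{\lambda^2}N\Big(\kappa\log\frac L\lambda+o(\log N)\Big)\label{lower}\\
&-\eta_N\lambda^2+\tr(X_N\cQ_{\lambda,z})-o(\|X_N\|).\nonumber
\end{align}
\end{theorem}

\subsection{The Interaction of Fast Particles}

Let $\cW$ be the set of even functions $v$ with $0\le v\le L^2$ and $\int v\le1$. We begin with a rough bound, proved by the vector field method used for many-particle Hardy inequalities \cite{HHLT}.

\begin{lemma}\label{lem:rough}
There is a universal $C$ such that, for $L\ge2$, $n\ge2$ and $v\in\cW$,
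$$
\sum_{r\ne s}v(x_r-x_s)\le C(n+\log L)\sum_r(1-\Delta_r)\qquad\text{on }L^2(\R^{2n}).
$$
\end{lemma}

\begin{proof}
Fix $\psi\in H^1$. Let $S<\infty$ be the supremum over $v\in\cW$ of the expectation of the left side, and let $D=\sum_r\langle\psi,(1-\Delta_r)\psi\rangle$. For $v\in\cW$ put $\phi=(1-\Delta)^{-1}v$. Then $\|\phi\|_2\le C$, so $\phi\le C(1-\Delta)$. Also
$$
|\nabla\phi|\le C|x|^{-1}*v\le CL,\qquad\|\nabla\phi\|_2^2\le\int_{|\xi|\le L}\frac{{\rm d}\xi}{1+|\xi|^2}+L^{-2}\|v\|_2^2\le C\log L .
$$
Hence $|\nabla\phi|^2\in(C\log L)\cW$. Kato's inequality $|x|^{-1}\le C\sqrt{-\Delta}$ \cite{He} gives $|\nabla\phi|\le C\sqrt{-\Delta}$. Therefore, for distinct $r,s,s'$,
$$
|\nabla\phi(x_r-x_s)|\,|\nabla\phi(x_r-x_{s'})|\le C\sqrt{-\Delta_s}\sqrt{-\Delta_{s'}}\le C(-\Delta_s-\Delta_{s'}).
$$
The fields $Y_r=\sum_{s\ne r}\nabla\phi(x_r-x_s)$ thus satisfy $\sum_r\|Y_r\psi\|^2\le CS\log L+Cn^2D$. Since $v=\phi-\operatorname{div}\nabla\phi$, an integration by parts yields
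$$
S\le CnD+2\sqrt D\,(CS\log L+Cn^2D)^{1/2}.
$$
This implies $S\le C(n+\log L)D$.
\end{proof}

Let $P^t$ be the projection onto momenta $|\xi|\le t$, let $\bar P^t=1-P^t$, and let $\mathcal N_t=\sum_r\bar P^t_r$. Consider a sequence of states with $n_i=(1-o(1))N_i\le N_i$ particles, and functions $f=f_N:(0,\infty)\to[0,1]$. We call the sequence \emph{pinned to $f$} if, for some $\theta_N\to0$, the event
$$
\sup_{t>0}|\mathcal N_t/N-f(t)|>\theta_N
$$
has probability $O(N^{-\infty})$ in momentum space. For a pair $r\ne s$ and one-body operators $R_i$, put
$$
\tn\psi^2=\sup_{v\in\cW}\langle\psi,v(x_r-x_s)\psi\rangle,\qquad\cK(R)=\sum_i\tr\big((1-\Delta)R_i\Gamma_iR_i^*\big).
$$
The quantity $\tn\cdot$ is a seminorm, and the bound $\|P^t\|_{L^2\to L^\infty}\le Ct$ gives
\begin{equation}\label{bern}
\tn{P^t_r\psi}+\tn{P^t_s\psi}\le Ct\|\psi\|.
\end{equation}

\begin{lemma}\label{lem:fast}
Let $\Psi$ be pinned to $f$. All the objects below may depend on $N$.
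\begin{itemize}
\item[(i)] If $\|R_i\|\le1$ and $\|R_iP^t\|^2\le\eta\le1$ for all $i$, then
$$
\tn{R_rR_s\Psi}^2\le C\big(f(t)+\eta+o(1)\big)\cK(R)+O(N^{-\infty}).
$$
\item[(ii)] Let $T[\Psi]\le C$. Let $R_i=1$, or $R_i=1-|u_i\rangle\langle u_i|$ with $u_i$ normalized and bounded in $H^1$. If $K\to\infty$ and $\Pi=P^K_rP^K_s$, then $\psi=R_rR_s\Psi$ satisfies
\begin{equation}\label{tight}
\tn\psi^2\le C\cK(R)+O(N^{-\infty}),\qquad\tn{(1-\Pi)\psi}^2\le o(1)\cK(R)+O(N^{-\infty}).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) We localize as in \cite{Le}. For a set $S$ of particles let
$$
\Psi_S=\prod_{r\in S}R_r\prod_{r\notin S}(1-R_r^*R_r)^{1/2}\,\Psi .
$$
Summing over the choices for the other particles, we find
\begin{align*}
\sum_{S\ni r,s}\langle\Psi_S,v(x_r-x_s)\Psi_S\rangle&=\langle R_rR_s\Psi,v(x_r-x_s)R_rR_s\Psi\rangle,\\
\sum_{S\ni r}\langle\Psi_S,(1-\Delta_r)\Psi_S\rangle&\le\cK(R).
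\end{align*}
Let $\Psi'$ be the projection of $\Psi$ onto $\{\mathcal N_t\le(f(t)+\theta_N)N\}$. Since $1+R_i^*R_i\le1+2\eta+2\bar P^t\le e^{2\eta}3^{\bar P^t}$,
$$
\sum_S2^{|S|}\|\Psi'_S\|^2=\Big\langle\Psi',\prod_r(1+R_r^*R_r)\Psi'\Big\rangle\le2^{3(\eta+f(t)+\theta_N)N}.
$$
With $\epsilon=3(\eta+f(t)+\theta_N)+N^{-1/2}$ it follows that $\sum_{|S|>\epsilon N}\|\Psi_S\|^2=O(N^{-\infty})$. For these sets we use $v\le L^2$, and for the others we apply Lemma \ref{lem:rough} to the variables in $S$. The sum over all pairs is then at most $C(\epsilon N+\log L)N\cK(R)+O(N^{-\infty})$. There are at least $cN^2$ pairs of each type, which proves (i).

(ii) The first bound follows from (i). For the second, take $t=\sqrt K$ and $P'=P^K-P^t$, and write
$$
1-\Pi=P^t_r\bar P^K_s+\bar P^K_rP^t_s+\bar P^t_r\bar P^t_s-P'_rP'_s .
$$
By \eqref{bern}, the first two terms contribute at most $Ct^2K^{-2}\cK(R)$. To the last two we apply (i) with $\bar P^tR_i$ and $P'R_i$. There $f(t)\le Ct^{-2}+o(1)$, and we may take $\eta=Ct^{-2}$.
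\end{proof}

\subsection{The Hartree Energy near the Threshold}

For $M=M_N>0$ consider the functional without trap
$$
\cE^{\rm H}(\Gamma)=\sum_ic_i\tr(-\Delta\Gamma_i)-\frac12\sum_{i,j}g_{ij}\int\rho_i\,(w_M^{ij}*\rho_j).
$$
When $\Gamma_i=|u_i\rangle\langle u_i|$ with $u_i\ge0$ normalized, it equals
\begin{align}
\cE^{\rm H}(u)={}&\sum_ic_i\Big(\|\nabla u_i\|_2^2-\frac{a_*}2\|u_i\|_4^4\Big)+\sum_ic_i\frac{a_*-\tilde a_i}2\|u_i\|_4^4\nonumber\\
&+\frac14\sum_{i,j}g_{ij}\int w^{ij}(y)\,\|u_i^2-u_j^2(\cdot+y/M)\|_2^2\,{\rm d}y,\label{hartree}
\end{align}
and every term is non-negative.

\begin{lemma}\label{lem:hartree}
Let $u_i\ge0$ be sequences of normalized functions.
\begin{itemize}
\item[(i)] If $\sum_ic_i\|\nabla u_i\|_2^2\to1$ and $\cE^{\rm H}(u)\to0$, then along a subsequence $M\to\infty$ and, after a common translation, $u_i\to Q_0$ in $H^1$ for all $i$.
\item[(ii)] If $M\to\infty$ and $u_i\to Q_0$ in $H^1$, then $\cE^{\rm H}(u)\ge(1-o(1))(\delta_N/a_*+BM^{-2})$. For $u_i=Q_0$ the two sides are asymptotically equal.
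\end{itemize}
\end{lemma}

\begin{proof}
(i) Along a subsequence, $\|\nabla u_i\|_2\to\tau>0$ for some $i$. Optimizing sequences for \eqref{GN} with fixed norms are compact in $H^1$ up to translations \cite{W86}. Hence we may assume that $u_i\to\tau Q_0(\tau\cdot)$ in $H^1$. The $(i,i)$ term of the last sum in \eqref{hartree} can then vanish in the limit only if $M\to\infty$. The $(i,j)$ term now gives $u_j^2-u_i^2\to0$ in $L^2$, and the first sum gives $\|\nabla u_j\|_2\to\tau$. So $u_j$ has the same $H^1$ limit, and $\tau=1$.

(ii) The second sum equals $(1+o(1))\delta_N/a_*$. Since $w^{ij}$ is even, the third is at least
$$
\frac1{16}\sum_{i,j}g_{ij}\int w^{ij}(y)\,\|u_j^2(\cdot+y/M)-u_j^2(\cdot-y/M)\|_2^2\,{\rm d}y .
$$
After multiplication by $M$, the difference inside the norm tends to $2y\cdot\nabla(Q_0^2)$ as a distribution. Weak lower semicontinuity and Fatou's lemma give the bound, because $\|y\cdot\nabla(Q_0^2)\|_2^2=\frac12|y|^2\|\nabla(Q_0^2)\|_2^2$. For $u_i=Q_0$ we use dominated convergence in \eqref{hartree}.
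\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose that we measure the positions or momenta of some particles. That is, we fix these variables in the wave function, or in its partial Fourier transform, and normalize. The density matrices of the resulting states average to the original ones. Hence so does $\cF$. Note also that $\cF\ge-CL^2$.

\emph{Step 1: Measuring momenta.} Let $n_0=\lceil N/\sqrt{\log N}\rceil$ and $n_i=N_i-2n_0$. In $\Theta_N$, measure the momenta of the first $n_0$ particles of each species. Let $f=\sum_ic_if_i$, where $f_i(t)$ is the fraction of the measured momenta of species $i$ with $|\xi|>t$.

Given the unordered momenta of a species, the measured ones form a uniform sample without replacement. By Hoeffding's inequality \cite{Ho}, a sample frequency differs from the population frequency by more than $\theta$ with probability at most $2e^{-2n_0\theta^2}$. We take $\theta=n_0/N$ and sum over the at most $N+1$ relevant values of $t$. If $\mathcal N_t$ counts only the last $n_i$ particles of each species, the event
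$$
\sup_t|\mathcal N_t/N-f(t)|>5n_0/N
$$
therefore has probability at most $e^{-2\sqrt N}$. Let $\varpi$ denote its conditional probability. Some outcome gives a function $f$ and a state $\Psi'$ with
\begin{equation}\label{sel1}
\cF[\Psi']+e^{\sqrt N}\varpi[\Psi']\le\cF[\Theta_N]+e^{-\sqrt N}.
\end{equation}
In particular $\Psi'$ is pinned to $f$.

For $\epsilon_0\in(0,1)$ let $t_N=\min\{t:f(t)\le\epsilon_0\}$. For any sequence $\Psi$ pinned to $f$, \eqref{bern} and Lemma \ref{lem:fast}(i) with $R_i=\bar P^{t_N}$ give $\tn\Psi^2\le Ct_N^2+C\epsilon_0(T+1)$. Since $T+\cP\ge c>0$, we can fix $\epsilon_0$ so small that
\begin{equation}\label{apriori}
\cF\ge\tfrac12(T+\cP)-Ct_N^2,\qquad T\ge ct_N^2
\end{equation}
for all such sequences and large $N$. The second inequality holds because $f(t_N/2)>\epsilon_0$. Applying the first to $\Psi'$, we get $t_N\ge c$.

\emph{Step 2: Measuring positions.} Let $K_0=(\log N)^{1/8}$. Choose a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Define $\hat w^{ij}_<(\xi)=\chi(\xi/K_0t_N)\hat w_L^{ij}(\xi)$ and
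$$
\mathcal C=\sum_{i,j}g_{ij}\Big|\langle w_<^{ij}\rangle_{ij}-\int\rho_i\,(w^{ij}_<*\rho_j)\Big|.
$$
In $\Psi'$, measure the positions of the next $n_0$ particles of each species. Let $Y_i'(\xi)$ and $Y_i(\xi)$ be the means of $e^{-{\rm i}\xi\cdot x_r}$ over the measured and the remaining particles of species $i$. By symmetry,
$$
\E|Y_i-Y_i'|^2=\Big(\frac1{n_0}+\frac1{n_i}\Big)\big(1-\langle\cos(\xi\cdot x)\rangle_{ii}\big)\le\frac4{n_0}.
$$
So the conditional variance of $Y_i$ has mean at most $4/n_0$. In a conditional state, $\langle e^{-{\rm i}\xi\cdot x}\rangle_{ij}-\hat\rho_i\overline{\hat\rho_j}$ is the covariance of $Y_i$ and $Y_j$, up to $O(1/N)$. Integrating over $|\xi|\le2K_0t_N$, we see that $\mathcal C$ has mean at most $CK_0^2t_N^2/n_0=o(t_N^2N^{-1}\log N)$. By \eqref{sel1}, some outcome gives a state $\Psi$ with
\begin{equation}\label{sel2}
\cF[\Psi]+\mathcal C[\Psi]+e^{\sqrt N}\varpi[\Psi]\le\cF[\Theta_N]+o(t_N^2N^{-1}\log N).
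\end{equation}
Thus $\Psi$ is pinned to $f$. By \eqref{apriori}, $\lambda:=T[\Psi]^{1/2}$ is comparable to $t_N$.

We now dilate $\Psi$ so that its kinetic energy is $1$. The symbols $\cE,\mathcal C,\cP$ keep their values from before the dilation. Let $M=L/\lambda\le CL$, and let $v^{ij}=\lambda^{-2}(w_L^{ij}-w_<^{ij})(\cdot/\lambda)$. For some $K\to\infty$, which we are free to decrease,
\begin{equation}\label{v}
\hat v^{ij}=0\ \text{ for }|\xi|\le2K,\qquad|\hat v^{ij}|\le|\hat w_M^{ij}|\le1,\qquad|v^{ij}|\in C\cW .
\end{equation}
With $D_{ij}=\langle v^{ij}\rangle_{ij}-\int\rho_i(v^{ij}*\rho_j)$, the definition of $\mathcal C$ and \eqref{sel2} give
\begin{equation}\label{reduced}
o(1)\ge\lambda^{-2}(\cE+\mathcal C)\ge\cE^{\rm H}(\Gamma)+\lambda^{-2}\cP-\frac12\sum_{i,j}g_{ij}D_{ij}.
\end{equation}

\emph{Step 3: The limit of the densities.} Write $v$ for $v^{ij}(x_r-x_s)$. By \eqref{v}, $\Pi v\Pi=0$, so
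\begin{equation}\label{off}
|\langle\psi',v\psi\rangle|\le C\tn{(1-\Pi)\psi'}\,\tn\psi+C\tn{\Pi\psi'}\,\tn{(1-\Pi)\psi}.
\end{equation}
Lemma \ref{lem:fast}(ii) with $R_i=1$ yields $\langle v^{ij}\rangle_{ij}\to0$. The product estimate
\begin{equation}\label{prod}
\|\varphi\varphi'\|_{H^{1/2}}\le C\|\varphi\|_{H^1}\|\varphi'\|_{H^1}
\end{equation}
shows that $\rho_i$ is bounded in $H^{1/2}$. Together with \eqref{v}, this gives $D_{ij}\to0$.

The Hoffmann-Ostenhof inequality $\tr(-\Delta\Gamma_i)\ge\|\nabla\sqrt{\rho_i}\|_2^2$ \cite{HO} and \eqref{reduced} now show that Lemma \ref{lem:hartree}(i) applies to $\sqrt{\rho_i}$. Hence $M\to\infty$ and $\sqrt{\rho_i}(\cdot+z_N)\to Q_0$ in $H^1$ for some $z_N$. We may assume that $z_N$ converges or tends to infinity. In both cases Fatou's lemma gives
\begin{equation}\label{trap}
\cP\ge(1-o(1))\lambda^{-p}A(z_N).
\end{equation}
Since $\lambda^{-2}\cP\to0$, we have $\lambda\to\infty$. We translate $\Psi$ so that $\sqrt{\rho_i}\to Q_0$.

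\emph{Step 4: The reference functions.} For $i=1$, and then for $i=2$, define
$$
U_i=\frac1{c_i}\Big(\sum_{j<i}g_{ij}w_M^{ij}*u_j^2+\sum_{j\ge i}g_{ij}w_M^{ij}*\rho_j\Big),
$$
and let $u_i$ be the positive normalized ground state of $-\Delta-U_i$, with eigenvalue $-\nu_i$. This is possible because $U_i\to Q^2$ in $L^2$, hence as an operator from $H^2$ to $L^2$, and $-\Delta-Q^2$ has the simple isolated lowest eigenvalue $-1$. Put
$$
h_i=-\Delta-U_i+\nu_i,\qquad\pp_i=|u_i\rangle\langle u_i|,\qquad\qq_i=1-\pp_i,\qquad G_i=\qq_ih_i^{-1}\qq_i .
$$
By perturbation theory, $u_i\to Q_0$ in $H^2$, $\nu_i\to1$, $h_i\ge c\,\qq_i(1-\Delta)\qq_i$, and $G_i:L^2\to H^2$ is uniformly bounded. By duality and interpolation, so is $G_i:H^{\tau-2}\to H^\tau$ for $0\le\tau\le2$. Multiplication by $u_i$ is uniformly bounded on $H^\tau$ for $|\tau|\le2$.

Let $\cK=\cK(\qq)$. Then
\begin{equation}\label{gap}
c\,\cK\le\sum_ic_i\tr(h_i\Gamma_i)\longrightarrow1-\int Q^2Q_0^2+1=0 .
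\end{equation}
Since $1-\prod_r\pp_r\le\sum_r\qq_r$, it follows that $\Gamma^{(k,l)}\to\cQ_{1,0}$ in trace norm.

With $\sigma_i=\rho_i-u_i^2$, the definition of $U_i$ gives the identity
\begin{equation}\label{lin}
\cE^{\rm H}(\Gamma)=\cE^{\rm H}(u)+\sum_ic_i\tr(h_i\Gamma_i)+\frac12\sum_ig_{ii}\int\sigma_i\,(w_M^{ii}*\sigma_i).
\end{equation}
We have
$$
\sigma_i=-\tr(\qq_i\Gamma_i)u_i^2+2u_i\operatorname{Re}(\qq_i\Gamma_iu_i)+\rho_{\qq_i\Gamma_i\qq_i},\qquad\|\qq_i\Gamma_iu_i\|_{H^1}^2\le\cK .
$$
So \eqref{prod} gives $\|\sigma_i\|_{H^{1/2}}^2\le C\cK$, and therefore $\|\bar P^K\sigma_i\|_2^2=o(\cK)$. Decreasing $K$, we may assume that $\hat w^{ii}_M\ge0$ for $|\xi|\le K$. Then
\begin{equation}\label{sigma}
\int\sigma_i\,(w_M^{ii}*\sigma_i)\ge-o(\cK),\qquad\int\sigma_i\,(v^{ij}*\sigma_j)=o(\cK).
\end{equation}

\emph{Step 5: Reduction to pair creation.} Let $r,s$ have species $i,j$. We claim that
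\begin{equation}\label{D}
D_{ij}=2\operatorname{Re}\langle\qq_r\qq_s\Psi,v\,\pp_r\pp_s\Psi\rangle+o(\cK)+O(N^{-\infty}).
\end{equation}
Introduce the centered kernel
$$
\tilde v=v(x_r-x_s)-(v*u_j^2)(x_r)-(v*u_i^2)(x_s)+\int u_i^2\,(v*u_j^2).
$$
Then $D_{ij}=\langle\Psi,\tilde v\Psi\rangle-\int\sigma_i(v*\sigma_j)$ and $\pp_r\tilde v\pp_r=\pp_s\tilde v\pp_s=0$. Moreover $\|\tilde v-v\|_\infty\le C/K$, because $u_i^2$ is bounded in $H^2$. Insert $(\pp_r+\qq_r)(\pp_s+\qq_s)$ on both sides of $\tilde v$. Besides the term displayed in \eqref{D}, two kinds of terms remain, with their complex conjugates.

The first is the exchange term, in which $\tilde v$ may be replaced by $v$. Writing $\pp_r\qq_s\Psi=u_i(x_r)\varphi(x_s,Z)$ and $\qq_r\pp_s\Psi=\varphi'(x_r,Z)u_j(x_s)$, it equals
$$
\int\big\langle u_j\varphi(\cdot,Z),\,v*(u_i\varphi'(\cdot,Z))\big\rangle\,{\rm d}Z=O(K^{-2}\cK).
$$
The others are $\langle\psi',\tilde v\psi\rangle$ with $\psi=\qq_r\qq_s\Psi$ and $\psi'\in\{\psi,\pp_r\qq_s\Psi,\qq_r\pp_s\Psi\}$. Replacing $\tilde v$ by $v$ costs $O(\cK/K)$. Each $\psi'$ satisfies \eqref{tight} with $R=\qq$. For $\psi'=\psi$ this is Lemma \ref{lem:fast}(ii). For $\psi'=u_i(x_r)\varphi$ it follows from
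$$
\tn{\psi'}\le\|u_i\|_\infty\|\varphi\|,\qquad\tn{(1-\Pi)\psi'}\le\|\bar P^Ku_i\|_\infty\|\varphi\|+\|P^Ku_i\|_\infty\|\bar P_s^K\varphi\|\le\frac{C\sqrt\cK}K,
$$
and the third case is symmetric. Now \eqref{off} and \eqref{sigma} prove \eqref{D}.

\emph{Step 6: The logarithm.} Fix a particle $r$ of species $i$. For $s\ne r$ of species $j$ put
$$
\zeta_s=G_r^{1/2}\qq_s\,v^{ij}(x_r-x_s)\,\pp_r\pp_s\Psi,\qquad\Xi_i=\sum_j\frac{g_{ij}}{n_j-\delta_{ij}}\sum_{s\ne r\text{ of species }j}\zeta_s .
$$
By symmetry and \eqref{D},
\begin{equation}\label{pair}
\frac12\sum_{i,j}g_{ij}D_{ij}\le\sum_i\tr(h_i\Gamma_i)^{1/2}\|\Xi_i\|+o(\cK)+O(N^{-\infty}).
\end{equation}
We can write $\zeta_s=k_s(x_r,x_s)\varphi_s$. Here $\varphi_s$ is the partial scalar product of $\Psi$ with $u_i(x_r)u_j(x_s)$, and $k_s$ is the real kernel of the operator $G_i^{1/2}u_i(v^{ij}*)u_j\qq_j$. This operator has norm at most $C/K$, since convolution with $v^{ij}$ maps $L^2$ to $H^{-1}$ with norm at most $1/K$. For $s\ne s'$ we obtain
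\begin{equation}\label{offdiag}
|\langle\zeta_s,\zeta_{s'}\rangle|=\Big|\int\langle k_{s'}\varphi_s(\cdot,Z),k_s\varphi_{s'}(\cdot,Z)\rangle\,{\rm d}Z\Big|\le\frac C{K^2}\|\qq_{s'}\Psi\|\,\|\qq_s\Psi\|=o(\cK).
\end{equation}

On the diagonal, $\|\zeta_s\|^2\le\int u_j(y)^2\langle\psi_y,G_i\psi_y\rangle\,{\rm d}y$ with $\psi_y=u_i\,v^{ij}(\cdot-y)$. The identity
$$
G_i=(1-\Delta)^{-1}\big(1-\pp_i+(U_i+1-\nu_i)G_i\big)
$$
and the embedding $H^{1/2}\subset L^4$ give
$$
\langle\psi_y,G_i\psi_y\rangle\le\|\psi_y\|_{H^{-1}}^2+C\|\psi_y\|_{H^{-3/2}}^2\le\|\psi_y\|_{H^{-1}}^2+C,
$$
where we used $|\hat v^{ij}|\le1$. Let $\phi=(1-\Delta)^{-1}v^{ij}$ and $\phi_y=\phi(\cdot-y)$. By \eqref{v}, $\phi$ is bounded in $H^{1/2}$ and
$$
\|\nabla\phi\|_2^2\le\int\frac{|\hat w^{ij}(\xi/M)|^2}{1+|\xi|^2}\frac{{\rm d}\xi}{4\pi^2}\le\frac{\log M}{2\pi}+C .
$$
In the decomposition $\psi_y=u_i\phi_y+\nabla u_i\cdot\nabla\phi_y-\operatorname{div}(u_i\nabla\phi_y)$, the first two terms are bounded in $H^{-1}$, by \eqref{prod} and duality. So $\|\psi_y\|_{H^{-1}}\le\|u_i\nabla\phi_y\|_2+C$. Young's inequality and $M\to\infty$ then give
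$$
\|\zeta_s\|^2\le(1+o(1))\|u_i^2\|_2\|u_j^2\|_2\frac{\log M}{2\pi}=(1+o(1))\frac{\log M}{\pi a_*}.
$$
Together with \eqref{offdiag}, this shows that
$$
\|\Xi_i\|^2\le(1+o(1))\Lambda_i+o(\cK),\qquad\Lambda_i:=\frac{\log M}{\pi a_*N}\sum_j\frac{g_{ij}^2}{c_j}.
$$
Insert this bound, \eqref{lin}, \eqref{sigma} and \eqref{pair} into \eqref{reduced}. We absorb the terms $o(\cK)$ by \eqref{gap} and complete the square in $\tr(h_i\Gamma_i)^{1/2}$. The result is
$$
\lambda^{-2}(\cE+\mathcal C)\ge\cE^{\rm H}(u)+\lambda^{-2}\cP-(1+o(1))\sum_i\frac{\Lambda_i}{4c_i}-O(N^{-\infty}).
$$
The last sum is $(\kappa+o(1))N^{-1}\log M$. Lemma \ref{lem:hartree}(ii), \eqref{trap}, \eqref{sel2} and the convergence of $\Gamma^{(k,l)}$ now give \eqref{lower}.
\end{proof}

\subsection{The Upper Bound}

\begin{lemma}\label{lem:upper}
Let $\lambda\to\infty$ and $M=L/\lambda\ge N^c$ for some $c>0$. There are $N$-particle states with $\rho_i\le C\lambda^2Q_0^2(\lambda\cdot)$ and
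$$
\cE\le(1+o(1))F_N(\lambda)-(\kappa-o(1))\frac{\lambda^2}N\log M .
$$
\end{lemma}

\begin{proof}
We use the variables $\lambda x$, in which $H=\lambda^{-2}H_N$ has the traps $\tilde V_i=\lambda^{-2-p_i}V_i$. Let $\E$ refer to independent points with density $Q_0^2$. With $\epsilon=1/\log N$ and $\Lambda=(2\pi)^{-1}\log(\epsilon M)$, put
$$
\phi(x)=\min\{\Lambda,(2\pi)^{-1}\log_+(\epsilon/|x|)\}.
$$
Then $\|\nabla\phi\|_2^2=\Lambda$, $\|\phi\|_1+\|\phi\|_2^2\le C\epsilon^2$, and $\phi(y/M)/\Lambda\to1$ for each $y$. Let $\tilde\phi_{rs}$ and $\tilde w_{rs}$ be the centered versions of $\phi(x_r-x_s)$ and $w_M^{rs}(x_r-x_s)$, defined as in Step 5 with $u_i=Q_0$. Centering changes $\phi$ by $O(\epsilon^2)$ in $W^{1,\infty}$. Our trial function is
$$
\Psi=(1+U)\prod_rQ_0(x_r),\qquad U=\frac12\sum_{r<s}J_{rs}\tilde\phi_{rs}.
$$
The $\tilde\phi_{rs}$ have mean zero and are orthogonal, even when one variable is fixed. Hence $\|\Psi\|^2=1+o(1)$, and the densities are at most $CQ_0^2$. Since $-\Delta Q_0=(Q^2-1)Q_0$,
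\begin{gather*}
\langle\Psi,H\Psi\rangle=\E|\nabla U|^2+\E\big[(1+U)^2\mathcal V\big],\\
\mathcal V=\sum_r(Q^2-1+\tilde V_r)(x_r)-\sum_{r<s}J_{rs}w_M^{rs}(x_r-x_s).
\end{gather*}
By Lemma \ref{lem:hartree}(ii), $\E\mathcal V=(1+o(1))N\lambda^{-2}F_N(\lambda)$. Let
$$
\Sigma=\Lambda\|Q_0\|_4^4\sum_{r<s}J_{rs}^2=(2\kappa+o(1))\log M .
$$
Orthogonality and the properties of $\phi$ give $\E|\nabla U|^2=(\frac12+o(1))\Sigma$ and $2\E[U\mathcal V]=-(1+o(1))\Sigma$.

It remains to bound $\E[U^2(\mathcal V-\E\mathcal V)]$. We have $\mathcal V-\E\mathcal V=\sum_r\varphi_r(x_r)-\sum_{r<s}J_{rs}\tilde w_{rs}$, where $\E\varphi_r=0$ and $|\varphi_r|\le C(1+\tilde V_r)$. A term in the expansion vanishes unless each index occurs at least twice. The terms $\tilde\phi_{rs}^2\varphi_r$ add up to $O(\epsilon^2)$, and the terms $\tilde\phi_{rs}^2\tilde w_{rs}$ to $O(\Lambda^2/N)$. The triangles $\tilde\phi_{rs}\tilde\phi_{ss'}\tilde w_{rs'}$ add up to $O(\epsilon^2)$, by the Cauchy--Schwarz inequality in $x_s$. Hence
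$$
\langle\Psi,H\Psi\rangle/\|\Psi\|^2=\E\mathcal V-(\kappa+o(1))\log M,
$$
as required.
\end{proof}

\section{Collapse of the Many-Body System}\label{sec:collapse}

We keep the setting of Section \ref{sec:energy} and put $\varepsilon_N=\delta_N+L^{-2(p+2)/(p+4)}$. We distinguish a mean-field regime and a droplet regime:
$$
{\rm(MF)}\quad\varepsilon_N\gg N^{-1}\log N,\qquad\qquad{\rm(D)}\quad\varepsilon_N\ll N^{-1}\log N .
$$
We define $\ell=\ell_N$ and $e_N$ as in Theorem \ref{thm:MF} under (MF), and by \eqref{drop} under (D). Under \eqref{crit}, $\varepsilon_N$ is comparable to $N^{-\min\{\gamma,\gamma_c\}}$. So the two regimes correspond to Theorems \ref{thm:MF} and \ref{thm:D}.

\subsection{Approximate Ground States}

\begin{theorem}\label{thm:approx}
Assume {\rm(MF)} or {\rm(D)}. Then $E_N^{\rm Q}=(1+o(1))e_N$. Consider states, possibly mixed, with $\cE\le e_N+o(|e_N|)$. They satisfy $T\le C\ell^2$ and $\cP=o(\ell^2)$. After rescaling by $\ell$, the trace distance from $\Gamma^{(k,l)}$ to $\mathcal M$ tends to zero. Here $\mathcal M=\{\cQ_{1,0}\}$ under {\rm(MF)}, and $\mathcal M$ is the convex hull of $\{\cQ_{1,z}:z\in\R^2\}$ under {\rm(D)}.
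\end{theorem}

\begin{proof}
Put $\alpha=\lambda/\ell$. We first show that $E_N^{\rm Q}\le e_N+o(|e_N|)$, and that the first line on the right of \eqref{lower} is at least
\begin{equation}\label{excess}
e_N+|e_N|\big((1-o(1))I(\alpha,z)-o(1)\big)
\end{equation}
for an explicit function $I\ge0$.

Under (MF), the equation $F_N'(\ell)=0$ shows that $\ell^{-p-2}$ and $e_N/\ell^2$ are comparable to $\varepsilon_N$. In particular $e_N\to0$. Also $F_N(\lambda)\ge c\varepsilon_N\lambda^2$ for all $\lambda$, so the logarithmic terms are negligible. Lemma \ref{lem:upper} with $\lambda=\ell$ gives the upper bound. As a function of $\log\lambda$, $F_N$ satisfies $F_N''\ge\min\{p,2\}^2F_N$. Hence \eqref{excess} holds with
$$
I(\alpha,z)=\cosh(\min\{p,2\}\log\alpha)-1+c\,\alpha^{-p}(A(z)-A).
$$

Under (D), we have $|e_N|=B\ell^4/L^2=\kappa\ell^2\log N/(4N)$ and $\log(L/\ell)=(\frac12+o(1))\log N$. The first two terms of $F_N(\ell)$ are $o(|e_N|)$. So Lemma \ref{lem:upper} gives $E_N^{\rm Q}\le(1-2+o(1))|e_N|$. The first line on the right of \eqref{lower} is at least
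$$
|e_N|\Big((1-o(1))\alpha^4-(2+o(1))\alpha^2+\frac{4\alpha^2\log\alpha}{\log N}\Big).
$$
Since $\alpha^2\log\alpha$ is bounded below, \eqref{excess} holds with $I=(\alpha^2-1)^2$.

Theorem \ref{thm:lower} applies along any subsequence. It also applies to mixed states, since $\cF$ is affine. The choice $X_N=0$, $\eta_N=0$ gives the energy asymptotics. The choice $X_N=0$, $\eta_N=\tau|e_N|/\ell^2$, with $\tau>0$ small, gives $\cE-\eta_NT\ge-C|e_N|$, so $T\le C\ell^2$. The energy asymptotics with $b/2$ in place of $b$ give $\cE-\cP/2\ge-C|e_N|$, so $\cP=o(\ell^2)$.

Suppose that the rescaled matrices $\Gamma^{(k,l)}$ stay away from $\mathcal M$ along a subsequence. By the Hahn--Banach theorem there are $\epsilon>0$ and operators $0\le Y_N\le1$ with
\begin{equation}\label{HB}
\tr(Y_N\Gamma^{(k,l)})+\epsilon\le\inf_{\cQ\in\mathcal M}\tr(Y_N\cQ).
\end{equation}
Let $X_N$ be $\tau|e_N|Y_N$ written in the original variables, with $0<\tau<1/2$. Then $\cF\le o(1)$, and \eqref{lower} and \eqref{excess} give
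$$
(1-o(1))I(\alpha,z)+\tau\tr(Y_N\cQ_{\alpha,z})\le\tau\tr(Y_N\Gamma^{(k,l)})+o(1).
$$
In particular $I(\alpha,z)\le\tau+o(1)$. For small $\tau$ this puts $\cQ_{\alpha,z}$ within $\epsilon/2$ of $\mathcal M$, and the last inequality contradicts \eqref{HB}.
\end{proof}

\subsection{Decay of the Ground State}

Let $H$ be $\ell^{-2}H_N$ written in the variables $\ell x$, let $E$ be its lowest eigenvalue, and let $\Phi>0$ be its ground state. Put $M=L/\ell$.

\begin{lemma}\label{lem:decay}
Assume {\rm(MF)} or {\rm(D)}. There are states $\tilde\Phi\ge0$ with $\|\tilde\Phi-\Phi\|\to0$ and $\langle\tilde\Phi,H\tilde\Phi\rangle\le E+O(N^{-\infty})$, in which every moment of $x_r-x_s$ is bounded uniformly in $N$. Under {\rm(MF)} the same holds for the moments of $x_r$.
\end{lemma}

\begin{proof}
We use the ground state identity, valid for bounded Lipschitz functions $W$,
\begin{equation}\label{GSR}
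\langle W\Phi,(H-E)W\Phi\rangle=\int|\nabla W|^2\Phi^2 .
\end{equation}

\emph{Step 1: Binding.} Remove particle $r$ and keep $L$ and $J_{ij}$. This decreases each $\tilde a_i$ by $O(1/N)$. The new Hamiltonian $H'$ is therefore in the same regime, with scale $(1+o(1))\ell$. Theorem \ref{thm:approx} applies to its ground state $\Phi'$, of energy $E'$. In particular the law of the difference of two positions tends to $Q_0^2*Q_0^2$.

As $E$ is also the lowest energy without symmetry, we may use the trial function $\Phi'\varphi(x_r-x_s)$, with $s\ne r$ fixed and $\varphi\in C_c^\infty$ real and normalized. The trap energy of particle $r$ is $o(1)$, because $\cP=o(\ell^2)$. Hence
$$
E-E'\le2\|\nabla\varphi\|_2^2-a_*\int\varphi^2\,(Q_0^2*Q_0^2)+o(1).
$$
Every attractive potential binds in two dimensions \cite{Si}, so we can make the right side less than a constant $-b_0<0$. Thus, with $w=\sum_{i,j}w^{ij}$,
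\begin{equation}\label{bind}
H-E\ge b_0-\Delta_r-\frac CN\sum_{s\ne r}w_M(x_r-x_s)\qquad\text{on }L^2(\R^{2N}).
\end{equation}

\emph{Step 2: Isolated particles.} Let $\epsilon>0$ be small. Let $d_r$ be the least radius of a closed disc around $x_r$ that contains at least $\epsilon N$ particles. Then $|\nabla d_r|^2\le2$ almost everywhere. Put $\theta=\sqrt{b_0}/2$, $W_r=\exp(\theta\min\{d_r,D\})$ and
$$
S=\sum_r\int W_r^2\big(|\nabla_r\Phi|^2+\Phi^2\big).
$$
By \eqref{w}, the part of $w_M$ in $|x|>1$ tends to zero in $L^2$, so it is bounded by $o(1)(1-\Delta)$. Hence \eqref{GSR} and \eqref{bind} give
\begin{equation}\label{S}
S\le\frac CN\sum_{r\ne s}\int_{|x_r-x_s|\le1}W_r^2\,w_M(x_r-x_s)\Phi^2,
\end{equation}
with $C$ independent of $\epsilon$ and $D$.

Choose $\chi\in C_c^\infty$, positive on $|x|\le2$, with $\sum_{y\in\mathbb Z^2}\chi(\cdot-y)^2=1$. For $\mathbf y\in(\mathbb Z^2)^N$ put $\Phi_{\mathbf y}=\Phi\prod_r\chi(x_r-y_r)$. On its support $W_r$ is comparable to $W_r(\mathbf y)$. Moreover $\sum_y\chi(x-y)^2\chi(x'-y)^2\ge c$ for $|x-x'|\le1$. So the right side of \eqref{S} is at most
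$$
\frac CN\sum_{\mathbf y}\ \sum_{r\ne s,\ y_r=y_s}W_r(\mathbf y)^2\int w_M(x_r-x_s)\Phi_{\mathbf y}^2 .
$$
Group the particles according to their site $y_r$. The weight $W_r(\mathbf y)$ is constant on each group, and it equals $1$ on groups with at least $\epsilon N$ members. Applying Lemma \ref{lem:rough} to each group and using $T\le C\ell^2$, we get
$$
S\le C(\epsilon+N^{-1}\log L)S+CN .
$$
We fix $\epsilon$ small and let $D\to\infty$. By symmetry, $\int e^{2\theta d_r}\Phi^2\le C$ for every $r$.

\emph{Step 3: There is only one cluster.} Let $0\le\zeta\le1$ be smooth, equal to $1$ on $|x|\le R/2$ and supported in $|x|\le R$. Put $Z=N^{-1}\sum_r\zeta(x_r)$ under (MF) and $Z=N^{-2}\sum_{r,s}\zeta(x_r-x_s)$ under (D). Then $|\nabla Z|^2\le C/N$. For $R$ large, Theorem \ref{thm:approx} gives $\lim\langle Z\rangle>1-\epsilon/4$ for all approximate ground states. Consequently, for large $N$, states supported in $\{Z\le1-\epsilon/4\}$ satisfy
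$$
\langle H-E\rangle\ge cN|e_N|/\ell^2\ge1 .
$$
For fixed $\tau'<\tau\le1-\epsilon/4$, we take for $W$ in \eqref{GSR} a cut-off function of $Z$ and obtain
$$
\int_{Z\le\tau'}\Phi^2\le\frac{C_{\tau,\tau'}}N\int_{Z\le\tau}\Phi^2 .
$$
By iteration, $\int_{Z\le1-\epsilon/2}\Phi^2=O(N^{-\infty})$.

Let $\tilde\Phi$ be the normalized product of $\Phi$ with a cut-off that vanishes for $Z\le1-\epsilon$ and equals $1$ for $Z\ge1-\epsilon/2$. The energy bound follows from \eqref{GSR}. Where $\tilde\Phi\ne0$, some disc of radius $R$ contains more than $(1-\epsilon)N$ particles. It must meet the disc of radius $d_r$ around each $x_r$. Hence $|x_r-x_s|\le d_r+d_s+2R$. Under (MF) this disc is centered at the origin, so $|x_r|\le d_r+R$. Step 2 completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:MF} and \ref{thm:D}}\label{sub:proofs}

Theorem \ref{thm:approx} contains Theorem \ref{thm:MF}, and all of Theorem \ref{thm:D} except (i) and (ii).

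\begin{proof}[Proof of Theorem \ref{thm:D}(i) and (ii)]
We may replace $\Phi$ by the state $\tilde\Phi$ of Lemma \ref{lem:decay}. Let $\bar x=N^{-1}\sum_rx_r$. All moments of $x_r-\bar x$ are bounded, and we claim that its law tends to $Q_0^2$. Indeed, take $n$ other particles of each species, and let $\bar x^{(n)}$ be the average of their two means with weights $c_i$. By symmetry and the moment bounds, $\langle|\bar x-\bar x^{(n)}|^2\rangle\le C/n$. Since $x_r-\bar x^{(n)}$ is translation invariant, \eqref{mix} shows that its law tends to the one for independent points with density $Q_0^2$. Letting $n\to\infty$ proves the claim.

With $\nabla_{\rm tot}=\sum_r\nabla_r$, the kinetic energy is $N^{-1}\|\nabla_{\rm tot}\tilde\Phi\|^2$ plus that of the relative coordinates. Fix $R>0$ and a smooth normalized $\chi$ supported in the unit disc. We compare $\tilde\Phi$ with
$$
R^{-1}\chi(\bar x/R)\Big(\int\tilde\Phi^2\,{\rm d}\bar x\Big)^{1/2},
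$$
where the integral is taken at fixed relative coordinates. This state has the same interaction energy and, by the Cauchy--Schwarz inequality, no larger relative kinetic energy. Its total energy is at least $E$. Multiplying the resulting inequality by $N$ and setting $\omega_N=N^2\ell^{-p-2}$, we get
\begin{equation}\label{CM}
\|\nabla_{\rm tot}\tilde\Phi\|^2+\omega_N\sum_{p_i=p}c_i\int|x|^p\rho_i\le\frac C{R^2}+\omega_N\Big(\max_{|z|\le R}A(z)+o(1)\Big)+o(1).
\end{equation}
By \eqref{drop}, $\omega_N$ is comparable to $N^{2-(\beta-1/2)(p+2)}(\log N)^{-(p+2)/2}$. It tends to infinity in case (i) and to zero in case (ii).

In case (i), we divide \eqref{CM} by $\omega_N$, let $N\to\infty$ and then $R\to0$. Use \eqref{mix} with $k,l\ge1$, and let $A_D(z)$ be $A(z)$ with $|x+z|^p$ truncated at height $D$. We find $\limsup_N\int A_D\,{\rm d}\mu_N\le A$. The function $A_D$ is radial and non-decreasing. So, for $z'\ne0$,
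$$
\big(A_D(z')-A_D(0)\big)\limsup_N\mu_N(|z|\ge|z'|)\le A-A_D(0).
$$
Letting $D\to\infty$ shows that $\mu_N$ concentrates at the origin. This proves \eqref{BEC}.

In case (ii), we let $N\to\infty$ and then $R\to\infty$ in \eqref{CM}, and get $\|\nabla_{\rm tot}\tilde\Phi\|\to0$. Now $\nabla\rho_i$ is the integral of $2\tilde\Phi\nabla_{\rm tot}\tilde\Phi$ over the other variables. Thus $\|\nabla\sqrt{\rho_i}\|_2\to0$, and $\|\rho_i\|_2\to0$ by \eqref{GN}. Let $\tau$ be the largest eigenvalue of $\Gamma_i$, with normalized eigenfunction $\varphi$. Then $\tau|\varphi|^2\le\rho_i$, and \eqref{mix} gives
$$
\tau\le\sup_z|\langle\varphi,Q_0(\cdot-z)\rangle|^2+o(1)\le C\|\varphi\|_4^2+o(1)\le C\tau^{-1}\|\rho_i\|_2+o(1).
$$
Hence $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Under (a), the last term of \eqref{F} is negligible at $\ell_N^{\rm NLS}$. So $\ell_N/\ell_N^{\rm NLS}\to1$ and $e_N/e_N^{\rm NLS}\to1$, and Theorem \ref{thm:MF} gives (b) and (c). If $\gamma_c<1$ and $\gamma\ge\gamma_c$, these two ratios have limits in $[0,1)$ and $(1,\infty]$ respectively. If $\min\{\gamma,\gamma_c\}\ge1$, then $e_N<0$, and the first ratio tends to $0$ or $\infty$ because of the logarithm in \eqref{drop}. In both cases (b) fails. So does (c), by \eqref{BEC} or \eqref{mix}, since the overlap of $Q_0$ with the translates of $\alpha Q_0(\alpha\cdot)$ stays away from $1$ when $\alpha$ does.
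\end{proof}

Suppose finally that the second moment in \eqref{w} is replaced by a first moment. In Section \ref{sec:energy} the second moment enters only through Lemma \ref{lem:hartree}(ii). The lower bound there remains true with $B=0$, and dominated convergence gives $\cE^{\rm H}(Q_0)=\delta_N/a_*+o(1/M)$. At $M=L/\ell_N^{\rm NLS}$ this error is $o(\delta_N)$ if $\gamma\le\frac{p+2}{p+3}\beta$. If also $\gamma<1$, the proof of Theorem \ref{thm:approx} in case (MF) applies with $B=0$ and $\varepsilon_N=\delta_N$, and yields (b) and (c).

\subsection{Proof of Theorem \ref{thm:rep}}

Here $H_N$ is the sum of two one-species Hamiltonians and a non-negative interaction. After a translation, each of the two falls under Section \ref{sec:energy}, with $N_i$ particles. By Theorem \ref{thm:approx}, their ground state energies per particle are $E_i=(1+o(1))e_{i,N}$. If $\cE_i\ge E_i$ are the energies per particle of the two marginals of $\Psi_N$, then
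\begin{equation}\label{split}
E_N^{\rm Q}\ge c_1\cE_1+c_2\cE_2 .
\end{equation}

For an upper bound, put the first species in the state of Lemma \ref{lem:upper}, centered at $z_1$, with $\lambda=\ell_{1,N}$. Both scales $\ell_{i,N}$ grow at least like a power of $N$. By \eqref{w} and the decay of $Q$, the function $w_L^{(12)}*\rho_1$ is at most $C\ell_{1,N}^2$ everywhere, and at most $C\ell_{1,N}^2L^{-2}$ outside the disc $\Omega=\{|x-z_1|\le|z_1-z_2|/2\}$. Suppose that the second species is in a state with $\int_\Omega\rho_2=O(N^{-\infty})$. Then the inter-species energy per particle of the product state is
$$
O(\ell_{1,N}^2L^{-2})=o(|e_{1,N}|),
$$
because $|e_{1,N}|\ge c\,\ell_{1,N}^4L^{-2}$. Choosing the state of Lemma \ref{lem:upper} for the second species as well, and using \eqref{split}, we obtain the energy asymptotics.

If both species are in regime (MF), we choose instead the state of Lemma \ref{lem:decay} for the second species. This gives
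$$
E_N^{\rm Q}\le c_1(1+o(1))e_{1,N}+c_2E_2 .
$$
By \eqref{split}, $\cE_1\le(1+o(1))e_{1,N}$. Theorem \ref{thm:approx} then shows that $\Gamma_{\Phi_N}^{(1,0)}\to|Q_0\rangle\langle Q_0|$. Exchanging the species gives the same limit for $\Gamma^{(0,1)}_{\Phi_N}$. As after \eqref{gap}, these two limits imply \eqref{BEC}. \qed

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{BH} F. G. S. L. Brand\~ao and A. W. Harrow, Quantum de Finetti theorems under local measurements with applications, \emph{Comm. Math. Phys.} 353 (2017), 469--506.

\bibitem{DNR} V. D. Dinh, D.-T. Nguyen and N. Rougerie, Blow-up of 2D attractive Bose--Einstein condensates at the critical rotational speed, arXiv:2208.08317.

\bibitem{FS} R. L. Frank and R. Seiringer, Large particle number asymptotics for point-interacting bosons in the plane, arXiv:2611.06669.

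\bibitem{GS} Y. Guo and R. Seiringer, On the mass concentration for Bose--Einstein condensates with attractive interactions, \emph{Lett. Math. Phys.} 104 (2014), 141--156.

\bibitem{GZZ1} Y. Guo, X. Zeng and H.-S. Zhou, Blow-up solutions for two coupled Gross--Pitaevskii equations with attractive interactions, \emph{Discrete Contin. Dyn. Syst.} 37 (2017), 3749--3786.

\bibitem{GZZ2} Y. Guo, X. Zeng and H.-S. Zhou, Blow-up behavior of ground states for a nonlinear Schr\"odinger system with attractive and repulsive interactions, \emph{J. Differential Equations} 264 (2018), 1411--1441.

\bibitem{HS} H.-W. Hammer and D. T. Son, Universal properties of two-dimensional boson droplets, \emph{Phys. Rev. Lett.} 93 (2004), 250408.

\bibitem{He} I. W. Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$, \emph{Comm. Math. Phys.} 53 (1977), 285--294.

\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

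\bibitem{HO} M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, ``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules, \emph{Phys. Rev. A} 16 (1977), 1782--1785.

\bibitem{HHLT} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev and J. Tidblom, Many-particle Hardy inequalities, \emph{J. Lond. Math. Soc.} 77 (2008), 99--114.

\bibitem{JV} L. Junge and F. L. A. Visconti, Derivation of Hartree theory for two-dimensional attractive Bose gases in almost Gross--Pitaevskii regime, \emph{J. Math. Pures Appl.} 205 (2026), 103800.

\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.

\bibitem{LL} J.-M. L\'evy-Leblond, Nonsaturation of gravitational forces, \emph{J. Math. Phys.} 10 (1969), 806--812.

\bibitem{Le} M. Lewin, Geometric methods for nonlinear many-body quantum systems, \emph{J. Funct. Anal.} 260 (2011), 3535--3595.

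\bibitem{LNR} M. Lewin, P. T. Nam and N. Rougerie, Blow-up profile of rotating 2D focusing Bose gases, arXiv:1802.01854.

\bibitem{NR} P. T. Nam and N. Rougerie, Improved stability for 2D attractive Bose gases, \emph{J. Math. Phys.} 61 (2020), 021901.

\bibitem{Ng} D.-T. Nguyen, Blow-up profile of 2D focusing mixture Bose gases, arXiv:1911.07810.

\bibitem{PP} C. J. Pethick and L. P. Pitaevskii, Criterion for Bose--Einstein condensation for particles in traps, \emph{Phys. Rev. A} 62 (2000), 033609.

\bibitem{Pe} D. S. Petrov, Beyond-mean-field analysis of the Townes soliton and its breathing mode, arXiv:2412.17078.

\bibitem{Pi} P. Pickl, Derivation of the time dependent Gross--Pitaevskii equation without positivity condition on the interaction, \emph{J. Stat. Phys.} 140 (2010), 76--89.

\bibitem{Si} B. Simon, The bound state of weakly coupled Schr\"odinger operators in one and two dimensions, \emph{Ann. Physics} 97 (1976), 279--288.

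\bibitem{W83} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, \emph{Comm. Math. Phys.} 87 (1983), 567--576.

\bibitem{W86} M. I. Weinstein, On the structure and formation of singularities in solutions to nonlinear dispersive evolution equations, \emph{Comm. Partial Differential Equations} 11 (1986), 545--565.

\bibitem{WGS} N. K. Wilkin, J. M. F. Gunn and R. A. Smith, Do attractive bosons condense?, \emph{Phys. Rev. Lett.} 80 (1998), 2265--2268.

\end{thebibliography}

\end{document}
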